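\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\vct}[1]{\boldsymbol{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Deg}{\mathrm{deg}(G)}
\newcommand{\metric}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\inj}{inj}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{\emph{#1.}}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title{A Short Proof of the Convergence of\\ Riemannian Consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riemannian consensus is a distributed gradient method that drives the nodes of a network to a common point of a manifold. Tron, Afsari and Vidal proved its local convergence on manifolds with bounded curvature through comparison estimates for the distance between two moving points. We give a short proof that only needs estimates for the distance from a fixed point. Fixing the midpoints of the edges bounds the Hessian of the cost from above, and fixing the state of one node bounds its gradient from below. The proof covers all the initial conditions and step sizes of the original theorem. It also gives convergence to a single point at a geometric rate, and it shows that the Euclidean range of step sizes is valid whenever the curvature is non-negative.
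\end{abstract}

\section{INTRODUCTION}

\IEEEPARstart{S}{uppose} that each node of a network holds a point of a Riemannian manifold, such as a rotation or a subspace, and that the nodes must agree on one point by talking only to their neighbors. In \emph{Riemannian consensus} \cite{TAV}, they do so by gradient descent on the sum of the squared distances between neighboring states. This cost is in general neither convex nor smooth, and it can have local minima at which the nodes disagree. The main theorem of \cite{TAV} gives an explicit set of initial conditions and an explicit interval of step sizes for which agreement is nevertheless reached.

\myparagraph{Prior work}
The proof in \cite{TAV} rests on two estimates for the distance between a pair of moving points. The first excludes spurious critical points, and it comes from comparison theorems for hinges and triangles followed by spherical trigonometry. The second bounds the Hessian, and it comes from the second variation formula, a decomposition of Jacobi fields and both Rauch theorems. An argument about cluster points then gives convergence to the set of consensus configurations.

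More recent analyses show that a weighted form of the same update contracts the Fr\'echet variance. Chen and Sun \cite{ChenSun} treat Hadamard manifolds. Sahinoglu and Shahrampour \cite{SS}, Wang et al.\ \cite{WBRS}, and Nguyen and Uribe \cite{NU} allow positive curvature. These three works use the Fr\'echet mean and distortion estimates for the logarithm map. They also assume that the iterates remain in a given convex set, and their step sizes tend to zero as its diameter approaches $\pi/(2\sqrt{\Delta})$, where $\Delta$ is the upper curvature bound. Hence they do not recover the theorem of \cite{TAV}.

\myparagraph{Paper contributions}
We prove the main theorem of \cite{TAV} at full strength from two short lemmas. Both apply the textbook bounds on the Hessian of the squared distance from a \emph{fixed} point. The key observation is that the triangle inequality through the midpoints of the edges majorizes the cost by a function in which the nodes are decoupled. This replaces the Jacobi field analysis of \cite{TAV} and improves its constant. The other lemma replaces both the triangle comparison and the argument about cluster points. We use no result of \cite{TAV}, no Fr\'echet mean and no invariance assumption.

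Several of the ideas are borrowed. The sum over edges in Lemma~\ref{lm:gradient} is a discrete form of Gordon's argument that a harmonic map from a closed manifold into the domain of a strictly convex function is constant \cite{Gordon}. The same summed inequality appears in the proof of the optimality-gap bound in \cite{NU}. Bounding a distance by a barrier through an intermediate point goes back to Calabi \cite{Calabi}, and the version for squared distances is familiar in optimal transport \cite{CMS}. We have not seen it applied to the consensus cost. Deducing a geometric rate from a lower bound on the gradient is Polyak's method \cite{Polyak}.

\myparagraph{Paper outline}
In \S\ref{sc:background} we list the standard facts that we use, and in \S\ref{sc:consensus} we recall the algorithm and the theorem. The whole proof is in \S\ref{sc:convergence}. In \S\ref{sc:constant} we also recover the larger basin of attraction that \cite{TAV} obtains for constant, non-negative curvature. The Appendix supports that section only.

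\section{MATHEMATICAL BACKGROUND}
\label{sc:background}

\subsection{Review of Riemannian geometry}

Let $\M$ be a complete, connected Riemannian manifold with distance $d$, injectivity radius $\inj\M>0$ and sectional curvature in $[\delta,\Delta]$. Set
\begin{equation}
r^\ast=\tfrac12\min\bigl\{\inj\M,\ \pi/\sqrt{\Delta}\bigr\},
\end{equation}
where $\pi/\sqrt{\Delta}=\infty$ if $\Delta\le0$. Define
\begin{equation}
b(t)=\begin{cases}\sqrt{\Delta}\,t\cot(\sqrt{\Delta}\,t)&\Delta>0,\\ 1&\Delta\le0,\end{cases}
\qquad
c(t)=\begin{cases}\sqrt{|\delta|}\,t\coth(\sqrt{|\delta|}\,t)&\delta<0,\\ 1&\delta\ge0,\end{cases}
\end{equation}
with $b(0)=c(0)=1$. The function $b$ is positive and non-increasing on $[0,r^\ast)$, and $c$ is non-decreasing. For $p\in\M$, write $f_p=\frac12d^2(p,\cdot)$. We use three textbook facts \cite{Sakai,Chavel}, which are collected in \cite[\S2.1]{ATV}.

\begin{enumerate}
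\item[(F1)] \emph{Smoothness.} The function $d^2$ is smooth on the set of pairs $(p,z)$ with $d(p,z)<\inj\M$, and there $\grad f_p(z)=-\log_zp$.
\item[(F2)] \emph{Hessian comparison.} If $t=d(p,z)<2r^\ast$ and $v\in T_z\M$, then
\[
b(t)\norm{v}^2\le\hess f_p(v,v)\le c(t)\norm{v}^2 .
\]
\item[(F3)] \emph{Convexity of small balls.} Two points of a closed ball of radius less than $r^\ast$ are joined by a unique minimal geodesic, and this geodesic lies in the ball.
\end{enumerate}

We give $\M^N$ the product metric and use bold letters for its points and tangent vectors.

\subsection{Review of gradient descent}

For a function $\varphi$, we write $\hess\varphi\le\mu$ if $\hess\varphi(\vct v,\vct v)\le\mu\norm{\vct v}^2$ for all $\vct v$. Let $\vct g=\grad\varphi(\vct x)$. Suppose that $\varphi$ is smooth near the geodesic segment $\exp_{\vct x}(-t\vct g)$, $0\le t\le T$, and that $\hess\varphi\le\mu$ on it. Then Taylor's formula in $t$ gives
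\begin{equation}\label{eq:taylor}
\varphi\bigl(\exp_{\vct x}(-T\vct g)\bigr)\le\varphi(\vct x)-T\bigl(1-\tfrac12\mu T\bigr)\norm{\vct g}^2 .
\end{equation}

\section{RIEMANNIAN CONSENSUS}
\label{sc:consensus}

Let $G=(V,E)$ be a connected, undirected graph on $V=\{1,\dots,N\}$, $N\ge2$, with diameter $D$ and maximum degree $\Deg$. Let $N_i$ be the set of neighbors of $i$. The cost is
\begin{equation}
\varphi(\vct x)=\frac12\sum_{\{i,j\}\in E}d^2(x_i,x_j).
\end{equation}
It vanishes exactly on the \emph{consensus sub-manifold} $\calD=\{(y,\dots,y):y\in\M\}$. By (F1), it is smooth wherever all neighbors are at distance less than $2r^\ast$, and its gradient $\vct g$ has components
\begin{equation}\label{eq:gradient}
g_i=-\sum_{j\in N_i}\log_{x_i}x_j .
\end{equation}
Given measurements $\vct u\in\M^N$ and a step size $\varepsilon>0$, the protocol is
\begin{equation}\label{eq:protocol}
\vct x(0)=\vct u,\qquad \vct x(l+1)=\exp_{\vct x(l)}\bigl(-\varepsilon\,\vct g(l)\bigr),
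\end{equation}
where $\vct g(l)=\grad\varphi(\vct x(l))$. As in \cite{TAV}, define
\begin{align}
\Sset&=\bigl\{\vct x:\ \max\nolimits_i d(x_i,y)<r^\ast\text{ for some }y\in\M\bigr\},\\
\Sset_{conv}&=\bigl\{\vct x:\ \varphi(\vct x)<(r^\ast)^2/(2D)\bigr\}.
\end{align}

The result to be proved is \cite[Theorem 13]{TAV}; we follow the numbering of the arXiv version. It states that $\Sset_{conv}\subseteq\Sset$, and that $\vct x(l)$ converges to $\calD$ if $\vct u\in\Sset_{conv}$ and the step size is admissible. The admissible steps are $0<\varepsilon<2/\mu_{max}$, where $\mu_{max}$ bounds the Hessian of $\varphi$ (see also \S\ref{sc:scope}). The explicit bound given there, for neighbors at distance less than $d_{max}\le2r^\ast$, is
\begin{equation}\label{eq:oldbound}
\mu_{max}=\Deg\max\left\{2,\ d_{max}\left(\frac{C_\delta(d_{max})}{S_\delta(d_{max})}+\frac1{S_\Delta(d_{max})}\right)\right\}.
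\end{equation}
Here $S_\kappa$ solves $S''+\kappa S=0$ with $S(0)=0$ and $S'(0)=1$, and $C_\kappa=S_\kappa'$. We prove both the convergence statement and the validity of this bound.

\section{CONVERGENCE TO THE CONSENSUS SUB-MANIFOLD}
\label{sc:convergence}

The lower bound in (F2) controls the gradient of the cost (\S\ref{sc:critical}), and the upper bound controls the step size (\S\ref{sc:step}). The theorem follows by combining the two (\S\ref{sc:local}).

\subsection{Critical points of the cost function}
\label{sc:critical}

\begin{lemma}\label{lm:gradient}
If $y\in\M$ and $d(x_i,y)\le\rho<r^\ast$ for all $i$, then
\begin{equation}
2b(\rho)\,\varphi(\vct x)\le\rho\sqrt N\,\norm{\grad\varphi(\vct x)} .
\end{equation}
\end{lemma}

\begin{IEEEproof}
For an edge $\{i,j\}$, let $\gamma:[0,1]\to\M$ be the minimal geodesic from $x_i$ to $x_j$, and let $h=f_y\circ\gamma$. By (F3), $\gamma$ stays within distance $\rho$ of $y$, so (F2) gives $h''\ge b(\rho)d^2(x_i,x_j)$. Since $\dot\gamma(0)=\log_{x_i}x_j$ and $\dot\gamma(1)=-\log_{x_j}x_i$,
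\[
b(\rho)d^2(x_i,x_j)\le h'(1)-h'(0)=\metric{\log_{x_i}y}{\log_{x_i}x_j}+\metric{\log_{x_j}y}{\log_{x_j}x_i}.
\]
Summing over the edges, and using \eqref{eq:gradient} and the Cauchy--Schwarz inequality,
\[
2b(\rho)\varphi(\vct x)\le-\sum_{i\in V}\metric{\log_{x_i}y}{g_i}\le\rho\sqrt N\,\norm{\vct g}.
\]
\end{IEEEproof}

In particular, the critical points of $\varphi$ in $\Sset$ are exactly the points of $\calD$. This is \cite[Theorem 5]{TAV}.

\subsection{Choice of the step size}
\label{sc:step}

\begin{lemma}\label{lm:hessian}
If $d(x_i,x_j)\le L<2r^\ast$ for all $\{i,j\}\in E$, then $\hess\varphi\le2c(L/2)\Deg$ at $\vct x$.
\end{lemma}

\begin{IEEEproof}
Let $m_{ij}=m_{ji}$ be the midpoint of the minimal geodesic from $x_i$ to $x_j$, and keep these points fixed. For any $\vct z\in\M^N$, the triangle inequality gives
\[
\tfrac12d^2(z_i,z_j)\le d^2(z_i,m_{ij})+d^2(z_j,m_{ij}),
\]
with equality at $\vct z=\vct x$. Summing over the edges,
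\[
\varphi(\vct z)\le\psi(\vct z):=2\sum_{i\in V}\sum_{j\in N_i}f_{m_{ij}}(z_i),\qquad \varphi(\vct x)=\psi(\vct x).
\]
Thus $\psi-\varphi$, which is smooth near $\vct x$, has a minimum at $\vct x$. Since $d(x_i,m_{ij})\le L/2$, (F2) gives, at $\vct x$,
\[
\hess\varphi(\vct v,\vct v)\le\hess\psi(\vct v,\vct v)\le2c(L/2)\sum_{i\in V}|N_i|\,\norm{v_i}^2\le2c(L/2)\Deg\norm{\vct v}^2 .
\]
\end{IEEEproof}

This bound never exceeds \eqref{eq:oldbound}. If $\delta\ge0$, then $2c(L/2)=2$. If $\delta<0$, the identity $\coth(s/2)=(\cosh s+1)/\sinh s$ and the inequality $S_\Delta\le S_\delta$ give, for $0<L\le 2r^\ast$,
\[
2c(L/2)=L\,\frac{C_\delta(L)+1}{S_\delta(L)}\le L\left(\frac{C_\delta(L)}{S_\delta(L)}+\frac1{S_\Delta(L)}\right).
\]
So Lemma~\ref{lm:hessian}, applied to a single edge, contains \cite[Theorem 9]{TAV}. Together with \eqref{eq:taylor}, it also gives the descent property \cite[Theorem 10]{TAV}.

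\subsection{Local convergence}
\label{sc:local}

\begin{thm}\label{thm:main}
We have $\Sset_{conv}\subseteq\Sset$. Let $\vct u\in\Sset_{conv}$, and let $\mu>0$ be any number such that $\hess\varphi\le\mu$ on $\Omega=\{\vct x:\varphi(\vct x)\le\varphi(\vct u)\}$. One such number is
\begin{equation}\label{eq:newbound}
\mu=2c\bigl(\sqrt{\varphi(\vct u)/2}\bigr)\Deg .
\end{equation}
If $0<\varepsilon<2/\mu$, then the iterates \eqref{eq:protocol} are well defined and converge to a single point $\vct x^\ast\in\calD$. Moreover, $\varphi(\vct x(l))\le q^l\varphi(\vct u)$ and $d(\vct x(l),\vct x^\ast)=O(q^{l/2})$, where
\[
q=1-\frac{\varepsilon(2-\mu\varepsilon)\,b_0^2}{ND}<1,\qquad b_0=b\bigl(\sqrt{2D\varphi(\vct u)}\bigr)>0 .
\]
\end{thm}

\begin{IEEEproof}
Every node is joined to node $1$ by a path with at most $D$ edges. The triangle and Cauchy--Schwarz inequalities along this path give $d^2(x_1,x_i)\le2D\varphi(\vct x)$. Hence $\Sset_{conv}\subseteq\Sset$, and $\varphi$ is smooth near $\Omega$. Lemma~\ref{lm:hessian} with $L=\sqrt{2\varphi(\vct u)}$ justifies \eqref{eq:newbound}. Lemma~\ref{lm:gradient} with $y=x_1$ and $\rho=\sqrt{2D\varphi(\vct x)}$ gives
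\begin{equation}\label{eq:PL}
\norm{\grad\varphi(\vct x)}^2\ge\frac{2b_0^2}{ND}\,\varphi(\vct x)\qquad\text{for all }\vct x\in\Omega .
\end{equation}

Next, let $\vct x\in\Omega$ have gradient $\vct g\ne0$, and put $p(t)=\varphi(\exp_{\vct x}(-t\vct g))$. Let $T$ be the largest number in $[0,\varepsilon]$ such that $p\le p(0)$ on $[0,T]$. Since $p'(0)<0$, we have $T>0$. The geodesic lies in $\Omega$ up to time $T$, so \eqref{eq:taylor} applies and gives $p(T)<p(0)$. By continuity, $T=\varepsilon$. Therefore the iterates remain in $\Omega$ and, with $a=\varepsilon(1-\frac12\mu\varepsilon)>0$,
\begin{equation}\label{eq:descent}
\varphi(\vct x(l+1))\le\varphi(\vct x(l))-a\norm{\vct g(l)}^2\le q\,\varphi(\vct x(l)).
\end{equation}
The first inequality is trivial if $\vct g(l)=0$, and the second is \eqref{eq:PL}.

Finally, since $\varphi\ge0$, \eqref{eq:descent} yields
\[
d\bigl(\vct x(l),\vct x(l+1)\bigr)\le\varepsilon\norm{\vct g(l)}\le\varepsilon\sqrt{\varphi(\vct x(l))/a}\le\varepsilon\sqrt{q^l\varphi(\vct u)/a}.
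\]
These bounds form a convergent geometric series. As $\M^N$ is complete, $\vct x(l)$ converges at the stated rate. The cost vanishes at the limit, which therefore lies in $\calD$.
\end{IEEEproof}

\subsection{Relation to the original statement}
\label{sc:scope}

Since $\Omega\subseteq\Sset_{conv}$, every Hessian bound on $\Sset_{conv}$ is a valid choice of $\mu$. By \S\ref{sc:step}, so is \eqref{eq:oldbound} whenever $d_{max}$ bounds the distances between neighbors on $\Omega$. Thus Theorem~\ref{thm:main} contains \cite[Theorem 13]{TAV}. The proof uses $\mu$ only on the geodesic segments that the iteration traverses, so a bound on those segments would suffice. If $r^\ast=\infty$, then $\Sset_{conv}=\M^N$, and we obtain the global convergence in \cite[Corollary 14]{TAV}.

When $\delta\ge0$, \eqref{eq:newbound} allows the Euclidean range $0<\varepsilon<1/\Deg$, which \cite{TAV} obtains for constant curvature. For the Grassmann manifold and $SO(n)$, $n\ge4$, the factor $3.792$ reported there becomes $2$.

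The word ``admissible'' needs one comment. It is introduced in \cite{TAV} to mean that the cost decreases at every iteration, but the convergence proof there uses the interval $(0,2/\mu_{max})$, as we do. Strict decrease alone is insufficient even for $\M=\mathbb R$. On the path with three nodes, $\vct u=(2,-2,0)$ and $\varepsilon=2/3$ give
\[
\vct x(l)=3^{-l}(1,0,-1)+(-1)^l(1,-2,1),\qquad \varphi(\vct x(l))=9+9^{-l}.
\]

\section{A LARGER BASIN FOR SPACES OF CONSTANT, NON-NEGATIVE CURVATURE}
\label{sc:constant}

In this section, $\M$ has constant curvature $\delta=\Delta\ge0$. In this case \cite[Theorem 19]{TAV} allows any $\vct u\in\Sset$. The one additional ingredient is the following property of convex hulls, due to Afsari, Tron and Vidal \cite{ATV}. We include a direct proof in the Appendix.

\begin{lemma}\label{lm:hull}
Let $\vct u\in\Sset$, and let $K$ be the convex hull of $u_1,\dots,u_N$. Then $K$ is compact. If $z,z_1,\dots,z_k\in K$, $w_j\ge0$ and $\sum_jw_j\le1$, then $\exp_z\bigl(\sum_jw_j\log_zz_j\bigr)\in K$.
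\end{lemma}

\begin{thm}\label{thm:constant}
If $\vct u\in\Sset$ and $0<\varepsilon<1/\Deg$, then all the states $x_i(l)$ converge to the same point of $K$.
\end{thm}

\begin{IEEEproof}
By (F3), $K$ lies in a closed ball of radius $\rho<r^\ast$. By Lemma~\ref{lm:hull} and induction, every segment $\exp_{\vct x(l)}(-t\vct g(l))$, $0\le t\le\varepsilon$, lies in $K^N$. On $K^N$, Lemma~\ref{lm:hessian} gives $\hess\varphi\le2\Deg$. Summing \eqref{eq:taylor} over the iterations shows that $\sum_l\norm{\vct g(l)}^2<\infty$, so $\varphi(\vct x(l))\to0$ by Lemma~\ref{lm:gradient}. Some iterate therefore belongs to $\Sset_{conv}$, and from there Theorem~\ref{thm:main} applies with $\mu=2\Deg$. The limit lies in $K^N$ because $K$ is closed.
\end{IEEEproof}

This covers the steps $\varepsilon\le1/\mu_{max}$ of \cite[Theorem 19]{TAV}, because every Hessian bound on $\Sset$ exceeds $\Deg$. Indeed, on $\calD$ the Hessian is the Laplacian form $\sum_{\{i,j\}\in E}\norm{v_i-v_j}^2$. Place $\Deg\,w$ at a node of maximum degree, $-w$ at its neighbors and $0$ elsewhere, with $w\neq0$. The form is then at least $(\Deg+1)\norm{\vct v}^2$.

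\section{CONCLUSIONS}

The local convergence of Riemannian consensus follows from the convexity of small balls and the Hessian comparison for the distance from a fixed point. Taking that point to be the midpoint of an edge gives the step size, and taking it to be the state of a node gives the rate. We have not revisited the separate results of \cite{TAV} for trees and paths. We also leave open whether the basin $\Sset$ in Theorem~\ref{thm:constant} persists under variable curvature with the full range of step sizes.

\appendix[Proof of Lemma~\ref{lm:hull}]

Rescale so that the curvature is $0$ or $1$. The points $u_i$ lie in an open ball of radius $r^\ast$. Normal coordinates identify this ball isometrically with a ball in $\mathbb R^n$, or with a ball inside an open hemisphere of $\mathbb S^n\subset\mathbb R^{n+1}$. By (F3), the set $K$ and the logarithms can be computed in this model. It suffices to prove the claim there: applied to the weights $tw_j$, $0\le t\le1$, it shows that the whole model geodesic stays in $K$, and hence is also a geodesic of $\M$.

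In $\mathbb R^n$, the set $K$ is a polytope and the point in question is a convex combination of $z$ and the $z_j$.

On the sphere, $K$ is the compact set of unit vectors that are non-negative linear combinations of the $u_i$. Adding $z$ to the list $z_1,\dots,z_k$, we may assume that $\sum_jw_j=1$. Put
\[
\theta_j=d(z,z_j),\qquad v=\sum_jw_j\log_zz_j,\qquad \theta=\norm v\le\sum_jw_j\theta_j<\pi .
\]
Let $\beta(s)=s\cot s$, and extend $\beta$ and $s/\sin s$ by continuity at $0$. Substituting $\log_zz_j=(\theta_j/\sin\theta_j)z_j-\beta(\theta_j)z$ into $\exp_zv=(\cos\theta)z+(\sin\theta/\theta)v$ gives
\[
\frac{\theta}{\sin\theta}\exp_zv=\Bigl(\beta(\theta)-\sum_jw_j\beta(\theta_j)\Bigr)z+\sum_jw_j\frac{\theta_j}{\sin\theta_j}\,z_j .
\]
Since $\beta'(0)=0$ and $\beta''(s)=2(s\cot s-1)/\sin^2s\le0$, the function $\beta$ is non-increasing and concave on $[0,\pi)$. Hence
\[
\beta(\theta)\ge\beta\Bigl(\sum_jw_j\theta_j\Bigr)\ge\sum_jw_j\beta(\theta_j).
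\]
So $\exp_zv$ is a unit vector and a non-negative combination of points of $K$, and it belongs to $K$. \hfill$\blacksquare$

\begin{thebibliography}{12}

\bibitem{TAV}
R.~Tron, B.~Afsari, and R.~Vidal, ``Riemannian consensus for manifolds with bounded curvature,'' \emph{IEEE Transactions on Automatic Control}, vol.~58, no.~4, pp.~921--934, 2013; arXiv:1202.0030.

\bibitem{ChenSun}
H.~Chen and Q.~Sun, ``Decentralized online Riemannian optimization with dynamic environments,'' arXiv:2410.05128, 2024.

\bibitem{SS}
E.~Sahinoglu and S.~Shahrampour, ``Decentralized online Riemannian optimization beyond Hadamard manifolds,'' arXiv:2509.07779, 2025.

\bibitem{WBRS}
X.~Wang, R.~Borsoi, C.~Richard, and A.~H. Sayed, ``Distributed Riemannian optimization in geodesically non-convex environments,'' arXiv:2512.04915, 2025.

\bibitem{NU}
D.~T. Nguyen and C.~A. Uribe, ``Intrinsic decentralized stochastic Riemannian optimization on manifolds with bounded sectional curvature,'' arXiv:2603.17096, 2026.

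\bibitem{Gordon}
W.~B. Gordon, ``Convex functions and harmonic maps,'' \emph{Proceedings of the American Mathematical Society}, vol.~33, pp.~433--437, 1972.

\bibitem{Calabi}
E.~Calabi, ``An extension of E.~Hopf's maximum principle with an application to Riemannian geometry,'' \emph{Duke Mathematical Journal}, vol.~25, pp.~45--56, 1958.

\bibitem{CMS}
D.~Cordero-Erausquin, R.~J. McCann, and M.~Schmuckenschl\"ager, ``A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb,'' \emph{Inventiones Mathematicae}, vol.~146, pp.~219--257, 2001.

\bibitem{Polyak}
B.~T. Polyak, ``Gradient methods for the minimisation of functionals,'' \emph{USSR Computational Mathematics and Mathematical Physics}, vol.~3, no.~4, pp.~864--878, 1963.

\bibitem{Sakai}
T.~Sakai, \emph{Riemannian Geometry}, American Mathematical Society, 1996.

\bibitem{Chavel}
I.~Chavel, \emph{Riemannian Geometry: A Modern Introduction}, 2nd ed., Cambridge University Press, 2006.

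\bibitem{ATV}
B.~Afsari, R.~Tron, and R.~Vidal, ``On the convergence of gradient descent for finding the Riemannian center of mass,'' arXiv:1201.0925, 2012.

\end{thebibliography}

\end{document}
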